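# Gaussian Broadcast Channels with Private Messages and State Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Gaussian broadcast channel (BC) with an additive Gaussian state that the transmitter knows noncausally. The transmitter sends private messages and also helps receivers estimate the state in mean square. The capacity–distortion region is determined for two receivers that each decode a message and estimate the state, and for any number of decoding receivers together with one estimator of arbitrary quality. Both results follow from one theorem, which allows any number of estimators provided that no decoder's noise level lies strictly between two of theirs. The converse combines factorization of upper concave envelopes with one virtual receiver per message. The optimal scheme is layered dirty-paper coding in which a message can be precoded for a noisier receiver than the one that decodes it. An example shows that Costa's precoding is strictly suboptimal.

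## I. Introduction

A transmitter that knows the interference on its channel in advance can remove its effect by dirty-paper coding (DPC) [1]. Sometimes, however, the interference is itself of value. It may be an analog broadcast on which data is overlaid, or the host signal of a watermark, and some receivers want to reproduce it. The transmitter must then balance message rates against the quality of these reproductions. We study this tradeoff on the scalar Gaussian BC.

Without estimation, the state does not reduce the capacity region of this BC [2], [3]. Sutivong, Chiang, Cover and Kim [4] found the tradeoff for a single receiver that both decodes and estimates, and a multiple-access version was solved in [5]. Liu and Chen [6] introduced the broadcast problem, with one receiver decoding and another estimating, and bounded its tradeoff. Exact broadcast results were obtained under a common-reconstruction constraint, which requires the transmitter to know the receivers' estimates [7], [8]; see [9] for recent work under that constraint. To our knowledge, the unconstrained problem has remained open, even with one message and one estimator. Table I places our results among these.

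**Table I.** Gaussian channels with a state known to the transmitter.

| Decoders | Estimators | Solution |
|---|---|---|
| One or more | None | [1]–[3] |
| One | The same receiver | [4] |
| Two | Both, with common reconstruction | [7], [8] |
| One | A separate receiver | Bounds in [6]; this work |
| Two | Both | This work |
| Any number | One, of arbitrary quality | This work |

The difficulty arises when an estimator has less noise than a decoder. It can then decode that user's codeword and subtract it, so the correlation between the codeword and the state matters. Costa's correlation maximizes the rate, while a smaller one leaves more analog signal for the estimator. A converse must be tight throughout this range.

We follow the approach that Goldfeld and Permuter [10] developed from Geng and Nair [11]. Weighted sums of information terms are bounded by upper concave envelopes (UCEs), factorization shows that Gaussians maximize the envelopes, and a variant of DPC meets the bound. The new step is to give each message a *virtual receiver*, and to invoke the independence of message and state only there. The virtual noise levels are read off from the Lagrange multipliers of the best layered scheme. This choice makes all the envelopes stationary at once.

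Auxiliary noisy observations go back to Ozarow [12] and were used for source broadcasting in [13], [14]. Bounding the correlation between a state and its modified version by an information argument appears in work on Witsenhausen's counterexample [15], [16]. Our scheme is a layered form of hybrid coding [17].

**Organization:** Section II defines the problem. Section III states the results and gives a numerical example. Section IV develops the envelope tools, with proofs deferred to Section VI. Section V proves the main theorem, and Section VII concludes.

## II. Notation and Preliminaries

### A. Notation

Logarithms are natural and $C(x)=\frac12\log(1+x)$. Boldface letters denote vectors in $\mathbb R^n$, and $\mathbf Z\sim\mathcal N(\mathbf 0,\mathrm I)$ is noise independent of all inputs and auxiliary variables. Terms $o(1)$ vanish as $n\to\infty$.

**Definition 1 (Upper Concave Envelope).** For a functional $\mathsf s$ of the law of $T$, let $\mathsf s(T|W)$ be its average over the conditional laws of $T$ given $W$. The UCE of $\mathsf s$ is $\mathsf S(T)=\sup_W\mathsf s(T|W)$.

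### B. Problem Definition

The state is $\mathbf S\sim\mathcal N(\mathbf 0,Q\mathrm I)$, with $Q>0$. The messages $M_1,\dots,M_K$ are uniform, and independent of each other and of $\mathbf S$. The input $\mathbf X$ is a possibly randomized function of the messages and $\mathbf S$. A receiver with noise variance $\theta$ observes

$$\mathbf Y_\theta=\mathbf T+\sqrt\theta\,\mathbf Z,\qquad \mathbf T=\mathbf X+\mathbf S. \tag{1}$$

User $k$ has noise variance $N_k$ and decodes $M_k$, where $0<N_1\le\dots\le N_K$. Each of finitely many estimators, indexed by $j$, has noise variance $L_j>0$ and outputs an estimate $\hat{\mathbf S}_j$. Only the marginal channels matter. A user that also estimates is therefore modeled by an estimator with $L_j=N_k$.

Rates $R_k\ge0$ and distortions $D_j>0$ are *achievable* with power $P$ if some sequence of codes has vanishing error probability, rates at least $R_k-o(1)$, and

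$$\tfrac1n\mathbb E|\mathbf S-\hat{\mathbf S}_j|^2\le D_j+o(1),\qquad \tfrac1n\mathbb E|\mathbf X|^2\le P+o(1).$$

By a diagonal argument, achievability is preserved under limits of $(R_k)$, $(D_j)$ and $P$.

## III. Capacity–Distortion Results

### A. Two Users That Decode and Estimate

**Theorem 1 (Two-User Region).** Let $K=2$, and let both users estimate the state. Then $(R_1,R_2,D_1,D_2)$ is achievable if and only if there are $p,u,v\ge0$ and $q\in(0,Q]$ with

$$p+(\sqrt u-\sqrt q)^2+(\sqrt v-\sqrt{Q-q})^2\le P$$

such that

$$R_1\le C\Big(\frac p{N_1}\Big),\qquad R_2\le C\Big(\frac v{u+p+N_2}\Big)-\frac12\log\frac Qq,\qquad D_k\ge \frac{q\,(p+N_k)}{u+p+N_k},\quad k=1,2. \tag{2}$$

**Remark 1 (Interpretation).** The codeword of User 2 quantizes the state down to a residual of variance $q$, at a binning cost of $\frac12\log(Q/q)$. It reaches the receivers with power $v$, and the residual reaches them in analog form with power $u$. The message of User 1 is added with power $p$ by ordinary DPC. Taking $v=0$ and $q=Q$ recovers the tradeoff of [4].

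### B. Any Number of Users

Set $N_0=0$ and $N_{K+1}=\infty$. Theorem 1 is the case $K=2$, $m=1$ of the next result.

**Theorem 2 (General Region).** Suppose that, for some $m\in\{0,\dots,K\}$, we have $N_m\le L_j\le N_{m+1}$ for all $j$. Then $(R_k),(D_j)$ are achievable if and only if there are nonnegative numbers $p_1,\dots,p_m$, $(v_0,q_0)$ and $(v_k,q_k)_{k>m}$, with $q_0>0$ and $q_0+\sum_{k>m}q_k=Q$, such that

$$p+(\sqrt{v_0}-\sqrt{q_0})^2+\sum_{k>m}(\sqrt{v_k}-\sqrt{q_k})^2\le P, \tag{3a}$$

$$R_k\le C\Big(\frac{p_k}{N_k+\sum_{i<k}p_i}\Big),\qquad k\le m, \tag{3b}$$

$$R_k\le C\Big(\frac{v_k}{\tau_k+N_k}\Big)-C\Big(\frac{q_k}{Q_k}\Big),\qquad k>m, \tag{3c}$$

$$D_j\ge \frac{q_0\,(p+L_j)}{v_0+p+L_j}\qquad\text{for all } j. \tag{3d}$$

Here $p=\sum_{k\le m}p_k$, $\tau_k=p+v_0+\sum_{m<i<k}v_i$ and $Q_k=q_0+\sum_{m<i<k}q_i$.

We call users $k\le m$ *strong* and users $k>m$ *weak*. With a single estimator, a suitable $m$ always exists.

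**Corollary 1 (One Estimator).** For any number of users and one estimator with any noise variance, the capacity–distortion region is given by (3). In particular, $K=1$ solves the problem of [6].

**Remark 2 (Relation to Dirty-Paper Coding).** Strong users are served with Costa's precoding for their own noise levels. In a least-power design, each weak user $k$ is served with Costa's precoding for a virtual noise level $\tilde N_k\ge N_k$. These levels are the ones used in the converse.

### C. Numerical Example

Take one user with $N_1=2$, one estimator with $L=1$, and $Q=7$, $P=3$, $R=\frac12\log\frac{12}7$. The choice $(v_0,q_0)=(4,4)$ and $(v_1,q_1)=(12,3)$ satisfies (3) with $D=4/5$. This distortion is the least possible (Remark 4), and the virtual noise level is $4$.

For comparison, Costa's precoding needs power $10/7$ at this rate. Spending the remainder on amplifying the state, as in [4], gives $\mathbf T$ the power $V=10+2\sqrt{11}$. The resulting distortions are as follows.

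| Scheme or bound | $D$ |
|---|---|
| Costa's precoding, linear estimate | 0.964 |
| Costa's precoding, estimator first decodes the codeword | 0.873 |
| **Optimum (Theorem 2)** | **0.800** |
| Elementary bound $R+\frac12\log\frac QD\le C(V/L)$ | 0.681 |

## IV. Gaussian Optimality via Factorization of Concave Envelopes

Fix finitely many real weights $w_i$ and noise levels $\theta_i>0$, and put $\Omega(\theta)=\sum_{i:\theta_i\le\theta}w_i$. The family has a *pivot* at $\theta_*>0$ if $\Omega(\theta)\ge0$ for $\theta<\theta_*$ and $\Omega(\theta)\le0$ for $\theta\ge\theta_*$. We assume this throughout the section.

For any $\mathbf T$ with finite second moment, write $\mathbf Y_*=\mathbf Y_{\theta_*}$. For $\eta>0$ define

$$\mathsf s(\mathbf T)=\sum_iw_iI(\mathbf T;\mathbf Y_{\theta_i}),\qquad \mathsf s_\eta(\mathbf T)=\mathsf s(\mathbf T)-\eta I(\mathbf T;\mathbf Y_*). \tag{4}$$

Let $\mathsf S_\eta$ be the UCE of $\mathsf s_\eta$ on scalar inputs.

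**Proposition 1 (Factorization Property).** Let $W_t=(W,(Y_{*,t'})_{t'\ne t})$. Then

$$\mathsf s(\mathbf T|W)\le\sum_{t=1}^n\mathsf s(T_t|W_t). \tag{5}$$

For $n=2$,

$$\mathsf s_\eta(T_1,T_2)\le\mathsf S_\eta(T_1)+\mathsf S_\eta(T_2)-\eta I(Y_{*,1};Y_{*,2}). \tag{6}$$

**Theorem 3 (Gaussian Maximizer).** For every $\eta>0$,

$$\mathsf V_\eta:=\sup_T\{\mathsf S_\eta(T)-\eta\mathbb ET^2\}=\sup_T\{\mathsf s_\eta(T)-\eta\mathbb ET^2\},$$

and the last supremum is attained by a Gaussian, possibly of variance zero.

**Corollary 2 (Extremal Inequality).** If $x\ge0$ satisfies $\sum_iw_i/(x+\theta_i)=0$, then for every $n$ and every $(W,\mathbf T)$,

$$\frac1n\sum_iw_iI(\mathbf T;\mathbf Y_{\theta_i}|W)\le\sum_iw_iC(x/\theta_i). \tag{7}$$

**Remark 3 (Related Inequalities).** Inequalities of this kind also follow from the single-crossing property of the minimum mean-square error [18], [19], and we do not claim (7) as new in substance. The new part of the converse is its reduction to (7).

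## V. Proofs of Capacity–Distortion Results

### A. Achievability in Theorem 2

We first use the same type of layer for every user. Within this subsection, $\tau_k$, $Q_k$ and $c_k$ denote the sums of $v_i$, $q_i$ and $\sqrt{v_iq_i}$ over $0\le i<k$.

**Proposition 2 (Layered Coding).** Let $(v_i,q_i)_{i=0}^K$ be nonnegative, with $q_0>0$ and $\sum_iq_i=Q$. Suppose that $L_j\le N_{m+1}$ for all $j$, and that for all $k$ and $j$,

$$R_k\le C\Big(\frac{v_k}{\tau_k+N_k}\Big)-C\Big(\frac{q_k}{Q_k}\Big),\qquad D_j\ge Q_{m+1}-\frac{c_{m+1}^2}{\tau_{m+1}+L_j}. \tag{8}$$

Then $(R_k),(D_j)$ are achievable with power $\sum_i(\sqrt{v_i}-\sqrt{q_i})^2$.

The proof is in Appendix A. The next result realizes the strong users' DPC by such layers.

**Proposition 3 (DPC as Layers).** Let $u,q>0$, let $p_1,\dots,p_m\ge0$, and put $p=\sum_kp_k$. There are nonnegative $(v_i,q_i)_{i=0}^m$, with $q_0>0$, such that

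$$(Q_{m+1},c_{m+1},\tau_{m+1})=(q,\sqrt{uq},u+p)$$

and the rate bound in (8) equals the one in (3b) for every $k\le m$.

*Proof.* Put $s_k=p_1+\dots+p_k$. We construct the triples $(Q_k,c_k,\tau_k)$ for $k=m,\dots,1$, maintaining $Q_k,c_k>0$ and $\tau_k-c_k^2/Q_k=s_{k-1}$. These conditions hold at $k=m+1$.

Given the triple at $k+1$, set

$$B=\frac{\tau_{k+1}+N_k}{c_{k+1}},\qquad \Delta=Q_{k+1}-\frac{c_{k+1}}B=\frac{Q_{k+1}(s_k+N_k)}{\tau_{k+1}+N_k}>0.$$

Subtract $x(1,B,B^2)$ from the triple, where $0\le x<c_{k+1}/B$. The result $(Q',c',\tau')$ satisfies $c'>0$, $\tau'+N_k=Bc'$ and $Q'=\Delta+c'/B$. Hence

$$\tau'-\frac{c'^2}{Q'}+N_k=\frac{(\tau'+N_k)\Delta}{Q'}.$$

This quantity moves continuously from $s_k+N_k$ toward $0$ as $x$ increases. Choose $x$ so that it equals $s_{k-1}+N_k$, and set $(v_k,q_k)=(B^2x,x)$. The rate bound in (8) is then

$$\frac12\log\frac{(\tau_{k+1}+N_k)Q_k}{(\tau_k+N_k)Q_{k+1}}=\frac12\log\frac{s_k+N_k}{s_{k-1}+N_k}.$$

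Finally, take $(v_0,q_0)=(\tau_1,Q_1)$. This is consistent because $c_1^2=\tau_1Q_1$. ∎

Now take parameters satisfying (3). Apply Proposition 3 with $(u,q)$ equal to their $(v_0,q_0)$, and append the weak users' layers. The first $m+1$ layers use power $u+p+q-2\sqrt{uq}=p+(\sqrt u-\sqrt q)^2$, and the distortion bound in (8) becomes (3d). Proposition 2 gives achievability. The case $u=0$ follows by a limit. ∎

### B. Converse in Theorem 2

Fix an achievable tuple and a corresponding sequence of codes. A weak user with $R_k=0$ is assigned $v_k=q_k=0$, and its message is absorbed into the encoder's randomness. We may thus assume that all weak users have positive rates. Define

$$\mathcal I(\theta|W)=\tfrac1nI(\mathbf T;\mathbf Y_\theta|W),\quad V=\tfrac1n\mathbb E|\mathbf T|^2,\quad c=\tfrac1n\mathbb E[\mathbf T^\top\mathbf S],\quad A_j=\tfrac12\log\frac Q{D_j}.$$

The power constraint reads $V+Q-2c\le P+o(1)$.

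**Step 1: The strong users.** This step is Bergmans' argument [20], conditioned on the state. For $\theta\le\theta'$ and $x\ge0$, apply (7) with weight $1$ at $\theta$ and weight $-(x+\theta')/(x+\theta)$ at the pivot $\theta'$. This gives

$$\mathcal I(\theta|W)-C(x/\theta)\le\frac{x+\theta'}{x+\theta}\big[\mathcal I(\theta'|W)-C(x/\theta')\big]. \tag{9}$$

Define $p_1,\dots,p_m$ by equality in (3b), and let $U_k=(\mathbf S,M_{k+1},\dots,M_K)$. We claim that, for $k\le m$,

$$\mathcal I(\theta|U_k)\ge C\big((p_1+\dots+p_k)/\theta\big)-o(1)\qquad\text{for }\theta\ge N_k.$$

This is trivial for $k=0$. Fano's inequality and the chain rule give

$$\mathcal I(N_k|U_k)\ge R_k+\mathcal I(N_k|U_{k-1})-o(1).$$

By induction the claim holds at $\theta=N_k$, and (9) extends it to larger $\theta$.

From now on the strong users enter only through $p$. Renumber the weak users as $1,\dots,\ell$, so that $L_j\le N_1\le\dots\le N_\ell$.

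**Step 2: Basic bounds.** Let $W_k=(M_k,\dots,M_\ell)$, with $W_{\ell+1}$ constant. Put $I_k(\theta)=\mathcal I(\theta|W_k)$ and $J_k(\theta)=\mathcal I(\theta|\mathbf S,W_k)$. Since the messages are independent of the state,

$$I_k(\theta)-J_k(\theta)=\tfrac1nI(\mathbf S;\mathbf Y_\theta,W_k).$$

We have

$$J_1(\theta)\ge C(p/\theta)-o(1)\qquad\text{for }\theta\ge\min_jL_j, \tag{10a}$$

$$R_k\le I_{k+1}(N_k)-I_k(N_k)+o(1), \tag{10b}$$

$$A_j\le I_1(L_j)-J_1(L_j)+o(1), \tag{10c}$$

$$I_k(\theta)-J_k(\theta)\ge I_{k+1}(\theta)-J_{k+1}(\theta), \tag{10d}$$

$$I_{\ell+1}(\theta)\le C(V/\theta),\qquad I_{\ell+1}(\theta)-J_{\ell+1}(\theta)\ge\frac12\log\frac{V+\theta}{V-c^2/Q+\theta}. \tag{10e}$$

Here (10a) is Step 1, (10b) is Fano's inequality, and (10c) is the Gaussian rate–distortion bound. Inequality (10d) holds because $W_k$ contains $W_{k+1}$. The second bound in (10e) is the rate–distortion bound for the linear estimate $\frac c{V+\theta}\mathbf Y_\theta$.

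Suppose first that $\ell=0$. Since $J_1(\theta)\le C((V-c^2/Q)/\theta)$, (10a) gives $V-c^2/Q\ge p-o(1)$. The input power equals $(V-c^2/Q)+(c/\sqrt Q-\sqrt Q)^2$. Hence $P\ge p$ and $V\le p+v_0+o(1)$, where $v_0=(\sqrt Q+\sqrt{P-p})^2$. Then (10a), (10c) and (10e) give (3) with $q_0=Q$. In what follows, $\ell\ge1$.

**Step 3: A least-power design.** For positive $(v_i,q_i)_{i=0}^\ell$ and $1\le k\le\ell+1$, write

$$\tau_k=p+\sum_{i<k}v_i,\qquad Q_k=\sum_{i<k}q_i,\qquad c_k=\sum_{i<k}\sqrt{v_iq_i},$$

and let $B_i=\sqrt{v_i/q_i}$. The following lemma is proved in Appendix B.

**Lemma 1 (Stationary Design).** There are positive $(v_i,q_i)_{i=0}^\ell$ with $Q_{\ell+1}=Q$, and multipliers $a_j\ge0$ and $0=\nu_0<\nu_1\le\dots\le\nu_\ell$, with the following properties.

1. Condition (3c) holds with equality.
2. Condition (3d) holds, with equality whenever $a_j>0$.
3. With $a=\sum_ja_j$ and $\mu_k=a+\nu_k$, for $1\le k\le\ell$,

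$$\nu_k-\nu_{k-1}=(B_k-B_{k-1})Q_k, \tag{11a}$$

$$\frac1{B_k}-\frac1{B_{k-1}}=-\frac{\mu_k}{\tau_k+N_k}+\begin{cases}\sum_ja_j/(\tau_1+L_j),&k=1,\\ \mu_{k-1}/(\tau_k+N_{k-1}),&k\ge2,\end{cases} \tag{11b}$$

$$1-\frac1{B_\ell}=\frac{\mu_\ell}{\tau_{\ell+1}+N_\ell}. \tag{11c}$$

The left side of (3a) for this design is $P^\star=\tau_{\ell+1}+Q-2c_{\ell+1}$. It remains to prove that $P\ge P^\star$.

**Step 4: The virtual receivers.** Define

$$\tilde N_k=B_kc_k-\tau_k,\qquad \pi_k=\tau_k-c_k^2/Q_k.$$

Then $\pi_1=p$, and $\pi_k\ge p$ by the Cauchy–Schwarz inequality. Use $v_k=B_k^2q_k$, $c_{k+1}-c_k=B_kq_k$, and induction on (11a), starting from $\nu_0=0=B_0Q_1-c_1$. For $1\le k\le\ell$ and $h\in\{k,k+1\}$ we obtain

$$\tau_h+\tilde N_k=B_kc_h,\qquad \nu_k=B_kQ_h-c_h,\qquad \pi_h+\tilde N_k=\frac{c_h\nu_k}{Q_h}. \tag{12}$$

Consequently,

$$\frac{\nu_k}{\tau_h+\tilde N_k}=\frac{Q_h}{c_h}-\frac1{B_k},\qquad \frac{\nu_k}{\pi_h+\tilde N_k}=\frac{Q_h}{c_h}. \tag{13}$$

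Substituting (13) and $Q_1/c_1=1/B_0$ into (11b) gives

$$\frac{\mu_k}{\tau_k+N_k}-\frac{\nu_k}{\tau_k+\tilde N_k}=\begin{cases}\sum_j\dfrac{a_j}{\tau_1+L_j},&k=1,\\[2ex] \dfrac{\mu_{k-1}}{\tau_k+N_{k-1}}-\dfrac{\nu_{k-1}}{\tau_k+\tilde N_{k-1}},&k\ge2.\end{cases} \tag{14}$$

The virtual noise levels are ordered:

$$\tilde N_k\ge N_k,\qquad \tilde N_k\ge\tilde N_{k-1}\quad(k\ge2). \tag{15}$$

We prove the first inequality by induction. The right side of (14) is at least $a/(\tau_k+N_k)$. For $k=1$ this follows from $L_j\le N_1$, and for $k\ge2$ from $\tilde N_{k-1}\ge N_{k-1}$ and $N_{k-1}\le N_k$. Thus

$$\frac{\nu_k}{\tau_k+N_k}\ge\frac{\nu_k}{\tau_k+\tilde N_k}>0,$$

so $\tilde N_k\ge N_k$. The second inequality follows from (12) and (11a), since $\tilde N_k-\tilde N_{k-1}=(B_k-B_{k-1})c_k\ge0$.

**Step 5: The weighted bound.** Add (10b) with weights $\mu_k$, (10c) with weights $a_j$, and (10d) at $\theta=\tilde N_k$ with weights $\nu_k$. Grouping terms by their conditioning yields

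$$\sum_k\mu_kR_k+\sum_ja_jA_j\le\sum_{k=1}^\ell(F_k+E_k)+\Gamma+o(1), \tag{16}$$

where

$$\begin{aligned}
F_1&=\textstyle\sum_ja_jI_1(L_j)-\mu_1I_1(N_1)+\nu_1I_1(\tilde N_1),\\
F_k&=\mu_{k-1}I_k(N_{k-1})-\nu_{k-1}I_k(\tilde N_{k-1})-\mu_kI_k(N_k)+\nu_kI_k(\tilde N_k),&&k\ge2,\\
E_1&=-\textstyle\sum_ja_jJ_1(L_j)-\nu_1J_1(\tilde N_1),\\
E_k&=\nu_{k-1}J_k(\tilde N_{k-1})-\nu_kJ_k(\tilde N_k),&&k\ge2,\\
\Gamma&=\mu_\ell I_{\ell+1}(N_\ell)-\nu_\ell\big[I_{\ell+1}(\tilde N_\ell)-J_{\ell+1}(\tilde N_\ell)\big].
\end{aligned}$$

Let a superscript $\mathrm G$ denote the value obtained by replacing each $I_k(\theta)$ with $C(\tau_k/\theta)$ and each $J_k(\theta)$ with $C(\pi_k/\theta)$.

*The terms $F_k$.* By (15), the cumulative weight of $F_k$ is nonnegative below $N_k$. It is at most $\nu_{k-1}-\nu_k\le0$ on $[N_k,\tilde N_k)$, and zero from $\tilde N_k$ on. So $N_k$ is a pivot. Equation (14) is the hypothesis of Corollary 2 at $x=\tau_k$. Hence $F_k\le F_k^{\mathrm G}$.

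*The terms $E_k$.* For $k\ge2$, (15) and $\nu_{k-1}\le\nu_k$ show that $\tilde N_k$ is a pivot. By (13),

$$\frac{\nu_{k-1}}{\pi_k+\tilde N_{k-1}}=\frac{Q_k}{c_k}=\frac{\nu_k}{\pi_k+\tilde N_k}.$$

Corollary 2 at $x=\pi_k$ gives $E_k\le E_k^{\mathrm G}$. Also $E_1\le E_1^{\mathrm G}+o(1)$, by (10a) and $\pi_1=p$.

*The term $\Gamma$.* By (10e), $\Gamma\le g(V,c)$, where

$$g(V,c)=\mu_\ell C(V/N_\ell)-\frac{\nu_\ell}2\log(V+\tilde N_\ell)+\frac{\nu_\ell}2\log(V-c^2/Q+\tilde N_\ell).$$

This function is concave on $\{V\ge c^2/Q\}$, because $\mu_\ell\ge\nu_\ell$ and $\tilde N_\ell\ge N_\ell$. At $(\tau_{\ell+1},c_{\ell+1})$ its value is $\Gamma^{\mathrm G}$. By (11c) and (13), its gradient there is given by

$$2\partial_Vg=\Big(1-\frac1{B_\ell}\Big)-\Big(\frac Q{c_{\ell+1}}-\frac1{B_\ell}\Big)+\frac Q{c_{\ell+1}}=1,\qquad \partial_cg=-1.$$

The tangent plane and the power constraint give

$$\Gamma\le\Gamma^{\mathrm G}+\tfrac12(P-P^\star)+o(1).$$

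**Step 6: Evaluation.** By (12), for $h\in\{k,k+1\}$,

$$C(\tau_h/\tilde N_k)-C(\pi_h/\tilde N_k)=\frac12\log\frac{B_kQ_h}{\nu_k}.$$

So the Gaussian value of the left side of (10d) minus its right side, at $\tilde N_k$, is $-C(q_k/Q_k)$. Undo the grouping in (16), and use $\mu_k=a+\nu_k$ and $\sum_kC(q_k/Q_k)=\frac12\log(Q/q_0)$. Letting $n\to\infty$ gives

$$\begin{aligned}\sum_k\mu_kR_k+\sum_ja_jA_j\le{}&\sum_k\mu_k\Big[C\Big(\frac{v_k}{\tau_k+N_k}\Big)-C\Big(\frac{q_k}{Q_k}\Big)\Big]\\&+\sum_j\frac{a_j}2\log\frac{Q\,(\tau_1+L_j)}{q_0\,(p+L_j)}+\frac{P-P^\star}2.\end{aligned} \tag{17}$$

By properties 1 and 2 of Lemma 1, the two sums on the right equal those on the left. Hence $P\ge P^\star$, and the design satisfies all of (3). ∎

**Remark 4 (Optimality Certificates).** The derivation of (17) uses only positivity, the ordering of the multipliers, and (11). In Section III-C, (11) holds with $p=0$, $B_0=1$, $B_1=2$, $a=5$, $\nu_1=4$ and $P^\star=3$. Thus (17) gives $D\ge4/5$ at the stated rate and power.

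## VI. Proofs of Concave Envelope Properties

### A. Proof of Proposition 1

Generate all noise levels from one Brownian motion, so that a noisier output is a less noisy one plus an independent increment. Sort the distinct values among the $\theta_i$ and $\theta_*$. Append the level $\infty$, with $\mathbf Y_\infty$ constant. By the chain rule,

$$\mathsf s(\mathbf T|W)=\sum_{(\alpha,\beta)}\Omega(\alpha)\,I(\mathbf T;\mathbf Y_\alpha|\mathbf Y_\beta,W),$$

where the sum runs over consecutive levels $\alpha<\beta$. The same expansion applies to $\mathsf s(T_t|W_t)$.

Each mutual information equals $h(\mathbf Y_\alpha|\mathbf Y_\beta,W)$ minus a noise entropy that is additive over coordinates. It therefore suffices to compare the conditional entropies.

If $\beta\le\theta_*$, then $\Omega(\alpha)\ge0$. The variables $Y_{*,t'}$ are obtained from $Y_{\beta,t'}$ by adding independent increments, so

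$$h(\mathbf Y_\alpha|\mathbf Y_\beta,W)\le\sum_th(Y_{\alpha,t}|\mathbf Y_\beta,W)\le\sum_th(Y_{\alpha,t}|Y_{\beta,t},W_t).$$

If $\alpha\ge\theta_*$, then $\Omega(\alpha)\le0$. For $t'\ne t$, the variables $Y_{\alpha,t'}$ and $Y_{\beta,t'}$ are now obtained from $Y_{*,t'}$ by adding independent increments, so

$$h(\mathbf Y_\alpha|\mathbf Y_\beta,W)=\sum_th(Y_{\alpha,t}|Y_\alpha^{t-1},\mathbf Y_\beta,W)\ge\sum_th(Y_{\alpha,t}|Y_{\beta,t},W_t).$$

This proves (5). For (6), take $W$ constant and combine (5) with Definition 1 and the identity

$$I(T_1,T_2;Y_{*,1},Y_{*,2})=I(T_1;Y_{*,1}|Y_{*,2})+I(T_2;Y_{*,2}|Y_{*,1})+I(Y_{*,1};Y_{*,2}).\qquad∎$$

### B. Proof of Theorem 3

The two suprema agree because $\mathbb ET^2$ is linear in the law of $T$.

The functional $\mathsf s_\eta(T)$ is bounded above by a function that grows logarithmically in $\mathbb ET^2$. A maximizing sequence therefore has bounded second moments, and a weakly convergent subsequence. Under weak convergence with bounded second moments, $h(T+\sqrt\theta Z)$ converges for every $\theta>0$ [11, Proposition 18]. The second moment is lower semicontinuous. Hence a maximizer $T$ exists.

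Let $T'$ be an independent copy of $T$, and put $T_\pm=(T\pm T')/\sqrt2$. Rotating the inputs and the isotropic noise preserves every mutual information in (4). By (6),

$$2\mathsf V_\eta=\mathsf s_\eta(T_+,T_-)-\eta\mathbb E[T_+^2+T_-^2]\le2\mathsf V_\eta-\eta I(Y_{*,+};Y_{*,-}).$$

Thus the independent outputs $Y_*$ and $Y_*'$ have independent sum and difference. Bernstein's theorem states that independent variables with this property are Gaussian [21]. Dividing the characteristic function of $Y_*$ by that of the noise shows that $T$ is Gaussian. ∎

### C. Proof of Corollary 2

Let $\phi(y)=\sum_iw_iC(y/\theta_i)$ for $y\ge0$. Then

$$2(y+\theta_*)^2\phi'(y)=\int_0^\infty\Omega(\theta)\Big(\frac{y+\theta_*}{y+\theta}\Big)^2d\theta.$$

The ratio decreases in $y$ when $\theta<\theta_*$ and increases when $\theta>\theta_*$. By the pivot condition, the integral is nonincreasing in $y$. Since $\phi'(x)=0$, the point $x$ is a global maximizer of $\phi$.

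Theorem 3 now gives $\mathsf V_\eta\le\phi(x)$. For each $t$,

$$\mathsf s(T_t|W_t)\le\phi(x)+\eta C(\mathbb ET_t^2/\theta_*)+\eta\mathbb ET_t^2.$$

Let $\eta\downarrow0$ and apply (5). ∎

## VII. Summary and Concluding Remarks

We characterized the capacity–distortion region of the state-dependent Gaussian BC for two users that both decode and estimate, and for any number of users with one estimator. Layered DPC is optimal, with the weak users' precoding tuned to virtual receivers. The same receivers split the converse into functionals whose envelopes factorize and are maximized by Gaussians.

Theorem 2 does not cover a decoder whose noise level lies strictly between those of two estimators, a case that requires at least three receivers. That case and the multiple-antenna problem are not settled here.

## Appendix A: Proof of Proposition 2

Increase $v_1,\dots,v_K$ in turn by arbitrarily small amounts. By closedness, we may thus assume that the rate inequalities in (8) are strict.

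In this appendix, $\langle\mathbf x,\mathbf y\rangle=\mathbf x^\top\mathbf y/n$ and $\|\mathbf x\|^2=\langle\mathbf x,\mathbf x\rangle$. For $\boldsymbol\xi$ uniform on $\{\|\boldsymbol\xi\|=1\}$, a unit vector $\mathbf e$, and $r\in[0,1)$, the spherical-cap estimate [22] is

$$\mathbb P\{\langle\boldsymbol\xi,\mathbf e\rangle\ge r\}=(1-r^2)^{n/2}e^{o(n)}. \tag{18}$$

**Codebooks.** Fix a small $\delta>0$. For each user $k$ and each message, draw a bin of $\lceil e^{n(C(q_k/Q_k)+\delta)}\rceil$ independent uniform unit vectors.

**Encoding.** Set $\mathbf S_{K+1}=\mathbf S$. For $k=K,\dots,1$, let $\boldsymbol\xi_k$ be the first codeword in the bin of $M_k$ whose inner product with $\mathbf S_{k+1}/\|\mathbf S_{k+1}\|$ is at least $\sqrt{q_k/Q_{k+1}}$. If there is none, use the first codeword. Put $\mathbf S_k=\mathbf S_{k+1}-\sqrt{q_k}\boldsymbol\xi_k$. Finally, set $\boldsymbol\xi_0=\mathbf S_1/\|\mathbf S_1\|$ and send

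$$\mathbf X=\sum_{i=0}^K(\sqrt{v_i}-\sqrt{q_i})\boldsymbol\xi_i.$$

By (18), every search succeeds with probability tending to one. Given success, $\boldsymbol\xi_k$ is uniform on its cap. Its inner product with the cap's axis concentrates at the threshold, and its orthogonal component is isotropic. Downward induction on $k$ gives, in probability,

$$\|\mathbf S_k\|^2\to Q_k,\qquad \langle\mathbf S_k,\boldsymbol\xi_i\rangle\to0\ \ (i\ge k),\qquad \langle\boldsymbol\xi_k,\boldsymbol\xi_i\rangle\to0\ \ (i>k).$$

So $\boldsymbol\xi_0,\dots,\boldsymbol\xi_K$ are asymptotically orthonormal, and asymptotically orthogonal to the noise. Up to errors of vanishing norm,

$$\mathbf S=\sum_i\sqrt{q_i}\boldsymbol\xi_i,\qquad \mathbf T=\sum_i\sqrt{v_i}\boldsymbol\xi_i.$$

The input power converges to the stated value.

**Decoding.** Consider a receiver with noise variance $\theta\le N_k$ that has recovered $\boldsymbol\xi_K,\dots,\boldsymbol\xi_{k+1}$. It forms

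$$\mathbf Y^{(k)}=\mathbf Y_\theta-\sum_{i>k}\sqrt{v_i}\boldsymbol\xi_i.$$

It looks for the unique codeword of user $k$ whose inner product with $\mathbf Y^{(k)}/\|\mathbf Y^{(k)}\|$ exceeds $\sqrt{v_k/(\tau_{k+1}+N_k)}-\delta$. The true codeword passes this test with probability tending to one.

Condition on the messages, the state, the noise, the other codebooks, and the successfully selected index and codeword. This determines $\mathbf Y^{(k)}$. Every other codeword of user $k$ is then either uniform, or uniform outside a cap of probability at most $1/2$. By (18) and the union bound, the error probability vanishes for small $\delta$, because

$$R_k+C(q_k/Q_k)<C\big(v_k/(\tau_k+N_k)\big).$$

Hence user $k$ recovers layers $K,\dots,k$, and each estimator recovers layers $K,\dots,m+1$.

**Estimation.** Estimator $j$ outputs

$$\hat{\mathbf S}_j=\sum_{i>m}\sqrt{q_i}\boldsymbol\xi_i+\frac{c_{m+1}}{\tau_{m+1}+L_j}\mathbf Y^{(m)},$$

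using arbitrary codewords if decoding fails. By asymptotic orthonormality, its squared error converges in probability to the bound in (8). That error is at most a constant times $1+\|\mathbf S\|^2+\|\mathbf Z\|^2$, and $\|\mathbf X\|$ is bounded. The errors and the power therefore converge in $L^1$. Averaging the sum of the error probability and these absolute deviations yields one deterministic codebook sequence that meets all requirements. ∎

## Appendix B: Proof of Lemma 1

Put $R_{\ge k}=\sum_{i\ge k}R_i$ and $G_{\ell+1}=0$, and define

$$G_k=\sum_{i=k}^\ell\frac12\log\frac{\tau_{i+1}+N_i}{\tau_i+N_i}-\frac12\log\frac Q{Q_k},\qquad H_j=G_1+\frac12\log\frac{Q\,(\tau_1+L_j)}{Q_1\,(p+L_j)}.$$

Note that $H_j$ does not depend on the $Q_k$. Minimize

$$\Pi=p+\sum_{i=0}^\ell(\sqrt{v_i}-\sqrt{q_i})^2=\tau_{\ell+1}+Q-2c_{\ell+1}$$

over nonnegative $(v_i,q_i)$ with $q_0>0$ and $\sum_iq_i=Q$, subject to

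$$G_k\ge R_{\ge k}\quad(1\le k\le\ell),\qquad H_j\ge R_{\ge1}+A_j\quad\text{for all }j. \tag{19}$$

Taking $v_\ell$ large gives a feasible point. A bound on $\Pi$ bounds every $v_i$, and then $G_1\ge0$ keeps $q_0$ away from zero. So a minimizer exists.

**The rate constraints can be made tight.** Proceed from $k=\ell$ down to $k=1$, and suppose that $G_{k+1}=R_{\ge k+1}$. Move a fraction $\lambda$ of $(v_k,q_k)$ into $(v_{k-1},q_{k-1})$. This has three effects.

- By the Cauchy–Schwarz inequality, $\Pi$ does not increase.
- The $G_i$ with $i>k$ are unchanged.
- The $G_i$ with $i<k$ and the $H_j$ do not decrease. Indeed, their dependence on $\tau_k$ is through $\frac12\log\frac{\tau_k+N}{\tau_k+N_k}$ with some $N\le N_k$.

At $\lambda=1$ we have $G_k=G_{k+1}<R_{\ge k}$. Some $\lambda\in[0,1)$ therefore gives $G_k=R_{\ge k}$.

We obtain a minimizer at which (3c) holds with equality. At this point, the constraint on $H_j$ is exactly (3d).

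**All parameters are positive.** For $k\ge1$, $R_k>0$ implies $v_k>0$. If $v_0=0$, increase it by $\epsilon$. If instead $q_k=0$ for some $k\ge1$, move $\epsilon$ from $q_0$ to $q_k$. Either change lowers $\Pi$ by a term of order $\sqrt\epsilon$, and changes the constraint functions by $O(\epsilon)$. Feasibility is restored by increasing $v_\ell$ by $O(\epsilon)$, at a cost of $O(\epsilon)$. This contradicts minimality.

**Multipliers.** Use the coordinates $\tau_1,\dots,\tau_{\ell+1},Q_1,\dots,Q_\ell$. Every constraint function in (19) has a positive derivative in $\tau_{\ell+1}$, so the Mangasarian–Fromovitz constraint qualification holds. There are therefore $\beta_k,a_j\ge0$, satisfying complementary slackness, such that

$$\nabla\Pi=2\sum_k\beta_k\nabla G_k+2\sum_ja_j\nabla H_j.$$

Put $\nu_k=\beta_1+\dots+\beta_k$. For $1\le k\le\ell$,

$$\frac{\partial\Pi}{\partial Q_k}=B_k-B_{k-1},\qquad \frac{\partial\Pi}{\partial\tau_k}=\frac1{B_k}-\frac1{B_{k-1}},\qquad \frac{\partial\Pi}{\partial\tau_{\ell+1}}=1-\frac1{B_\ell}.$$

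The corresponding components of the gradient equation are (11a), (11b) and (11c).

Finally, $R_1>0$ implies $v_1/(\tau_1+N_1)>q_1/q_0$. Thus $B_1^2>(\tau_1+N_1)/q_0>B_0^2$, and (11a) gives $\nu_1>0$. ∎
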